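\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\LD}{\textsc{Locating-Dominating Set}\xspace}
\newcommand{\RLD}{\textsc{$r$-Round Locating-Dominating Set}\xspace}
\newcommand{\TC}{\textsc{Test Cover}\xspace}
\newcommand{\HOM}{\textsc{Graph Homomorphism}\xspace}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\td}{\mathsf{td}}
\newcommand{\fvs}{\mathsf{fvs}}
\newcommand{\vc}{\mathsf{vc}}
\newcommand{\tow}{\operatorname{tow}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\setrep}{\texttt{set-rep}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\NP}{\textsf{NP}}
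\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\collapse}{$\mathsf{FPT}=\mathsf{W}[1]$}
\newcommand{\defproblem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
#1\\ \textbf{Input:} #2\\ \textbf{Question:} #3\end{minipage}}\par\medskip}

\title{Tight Tower Bounds for Identification Problems\\ and Graph Homomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A few \NP-complete problems, among them \LD and \TC, are known to need time double-exponential in treewidth. We show that towers of every height occur inside \NP. In \RLD, the goal is to mark $k$ vertices so that $r$ rounds of set-based color refinement tell all vertices apart; the case $r=1$ is \LD. Our first result is that, for every fixed $r$, the optimal dependence of this problem on treewidth is a tower of exactly $r+1$ exponentials. Next, we turn to \HOM and to computing the core of a graph. Both are fixed-parameter tractable by the treedepth $d$, and we prove that the optimal dependence is non-elementary: it is a tower of height $(1\pm o(1))d$. Finally, we settle the two concrete questions of Chakraborty, Foucaud, Majumdar and Tale. \LD is double-exponential in the feedback vertex set number, and it has no $2^{\calO(k+\tw)}\poly(n)$ algorithm. The latter holds even with the vertex cover number in place of treewidth, and \TC is not single-exponential in the number of items. All these lower bounds assume only $\mathsf{FPT}\neq\mathsf{W}[1]$.
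\end{abstract}

\tableofcontents

\section{Introduction}

In an identification problem, one selects a few elements of a discrete structure so that every element can be recognized from its relation to the selected ones. Two standard examples are \LD~\cite{Sla88} and \TC. In the first, we select at most $k$ vertices of a graph so that the other vertices have distinct nonempty neighborhoods among them. In the second, we are given items $U$ and a family $\calF$ of subsets of $U$, called tests. We select at most $k$ tests so that any two items are separated by one of them.

Both problems are \NP-complete, and Courcelle's theorem~\cite{Cou90} makes them fixed-parameter tractable (\FPT) by the treewidth $\tw$. That theorem yields a tower of exponentials, and much work has gone into finding how much of the tower a given problem needs. Height two or more was at first established only for problems believed to lie outside \NP, such as choosability~\cite{MM16} and quantified satisfiability~\cite{FHP20}. There the height is explained by alternation in the polynomial hierarchy. Foucaud et al.~\cite{FGK24} then found \NP-complete metric problems that need height two. Chakraborty, Foucaud, Majumdar and Tale~\cite{CFMT24} proved the same for \LD and \TC.

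These results raise the question of how high the tower can be for a natural problem in \NP. We show that there is no limit. The bounds of~\cite{FGK24,CFMT24} assume the Exponential Time Hypothesis (ETH), which has since been refuted (see~\cite{MIT26}), so we do not use it.

Our first problem repeats the step that defines \LD. Given $S\subseteq V(G)$, let $c_0(v)=v$ for $v\in S$ and $c_0(v)=\bot$ otherwise, and put
\[
c_{i+1}(v)=\bigl(c_i(v),\ \{c_i(u):u\in N(v)\}\setminus\{\bot\}\bigr).
\]
We call $c_i(v)$ the \emph{color} of $v$ in round $i$. In the first round, a vertex learns its neighbors in $S$. Each later round is the usual refinement step for bisimilarity~\cite{KS90}, that is, color refinement with sets in place of multisets.

\defproblem{\RLD}{A graph $G$ on $n$ vertices and an integer $k$.}{Is there a set $S$ of at most $k$ vertices such that every vertex is within distance $r$ of $S$ and the colors $c_r(v)$, $v\in V(G)$, are pairwise distinct?}

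For $r=1$ this is exactly \LD. Write $\exp_0(x)=x$ and $\exp_{j+1}(x)=2^{\exp_j(x)}$.

\begin{theorem}\label{thm:tw}
Fix $r\ge1$. \RLD is \NP-complete and can be solved in time $\exp_{r+1}(\calO(\tw))\cdot\poly(n)$. Unless \collapse, it cannot be solved in time $\exp_{r+1}(\tw/10)\cdot\poly(n)$. The lower bound remains true if $\tw$ is replaced by the feedback vertex set number $\fvs$ or by the treedepth $\td$.
\end{theorem}

The treewidth bound of~\cite{CFMT24} is thus the first level of an infinite hierarchy. To our knowledge, no natural problem in \NP\ that is \FPT\ by treewidth was known to need more than two exponentials. The case $r=1$ also answers the question in~\cite{CFMT24} of whether their lower bound extends to $\fvs$. If $r$ is allowed to vary, the assumption $\mathsf P\ne\NP$ suffices.

\begin{corollary}\label{cor:pnp}
When $r$ is part of the input, \RLD is \FPT\ by $r+\tw$. Unless $\mathsf P=\NP$, there is no constant $h$ for which it can be solved in time $\exp_h(r+\td)\cdot\poly(n)$, even on graphs with $\fvs\le7$.
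\end{corollary}

For $r\ge2$, the problem above is introduced in this article. Our next result shows that unbounded towers also arise for a textbook problem with a single standard parameter.

\defproblem{\HOM}{Two simple graphs $G$ and $H$, with $n$ vertices in total.}{Is there a map $V(G)\to V(H)$ that sends edges to edges?}

Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO06} proved that there are finitely many cores of each treedepth, so this problem is \FPT\ by $d=\max\{\td(G),\td(H)\}$. The resulting algorithm is non-elementary. We prove that this is unavoidable, and determine the height of the tower asymptotically. Let $\tow(h)=\exp_h(1)$, and let $\log^*x$ be the least $h$ with $\tow(h)\ge x$.

\begin{theorem}\label{thm:hom}
\HOM can be solved in time $\tow(d+\log^*d+\calO(1))\cdot\poly(n)$. Unless \collapse, there is no $\varepsilon>0$ for which it can be solved in time $\tow(\lceil(1-\varepsilon)d\rceil)\cdot\poly(n)$, even when the treewidth of $H$ is bounded by an absolute constant. The same two running-time bounds hold for computing the core of a graph of treedepth $d$.
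\end{theorem}

Homomorphism testing is the evaluation problem for conjunctive queries~\cite{CM77}. So this tower arises for formulas with no quantifier alternation and no negation.

Our last result returns to the two original problems. It was asked in~\cite{CFMT24} whether \LD can be solved in time $2^{\calO(k+\tw)}\poly(n)$. The same authors~\cite{CFMT25} later solved \LD in time $2^{\calO(\vc\log\vc)}\poly(n)$, where $\vc\ge\tw$ is the vertex cover number. They also solved \TC in time $2^{\calO(|U|\log|U|)}\poly(|U|+|\calF|)$. Their lower bounds leave room for single-exponential algorithms. One reduction rules out all three possibilities.

\begin{theorem}\label{thm:vc}
Unless \collapse,
\begin{itemize}
\item \TC cannot be solved in time $2^{\calO(|U|)}\cdot\poly(|U|+|\calF|)$, and
\item \LD cannot be solved in time $2^{\calO(k+\vc)}\cdot\poly(n)$.
\end{itemize}
\end{theorem}

\paragraph{Related Work.}
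Our main gadget nests the set-representation gadget of~\cite{FGK24,CFMT24}. Encoding numbers by very shallow trees is an idea of Frick and Grohe~\cite{FG04}, who used it to show that model checking is non-elementary in the length of the formula. Achilleos, Lampis and Mitsou~\cite{ALM12} proved a similar bound for modal satisfiability, in terms of modal depth and the number of variables. Lokshtanov et al.~\cite{LPS26} give nearly tight bounds for Courcelle's theorem in terms of the quantifier structure. In their lower bounds the formula is part of the input, whereas Theorem~\ref{thm:tw} concerns one fixed problem in \NP\ for each height. For treedepth, towers of constant height are known for block-structured integer programs~\cite{HKK24}.

Arvind et al.~\cite{AFK16} studied how many vertices must be marked so that a fixed number of rounds of ordinary color refinement separates all vertices. Their refinement counts neighbors, and their parameter is the solution size.

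Deriving running-time lower bounds from a separation of parameterized classes is an established method~\cite{CJ03}; see~\cite{Mol26} for its use after the refutation of ETH. In the proof of Theorem~\ref{thm:vc}, we guess masks that turn a solution into a permutation. This step is in the spirit of the reduction to \textsc{Permutation Clique} in~\cite{LMS18}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and defines the nested gadget. Section~\ref{sec:tw} proves Theorem~\ref{thm:tw} and Corollary~\ref{cor:pnp}. Sections~\ref{sec:hom} and~\ref{sec:vc} prove Theorems~\ref{thm:hom} and~\ref{thm:vc}. Open problems are listed in Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, and $\log^{(j)}$ is the $j$-fold iterated logarithm. We write $[q]=\{1,\dots,q\}$ and $\langle q\rangle=\{0,\dots,q-1\}$.

\paragraph{Graph theory.}
An \emph{elimination forest} of $G$ is a rooted forest on $V(G)$ in which every edge of $G$ joins a vertex to one of its ancestors. Its depth is the largest number of vertices on a root-to-leaf path, and $\td(G)$ is the least possible depth. We have $\tw<\td$ and $\tw\le\fvs+1$. We write $G\to H$ if there is a homomorphism from $G$ to $H$. The \emph{core} of $G$ is a smallest induced subgraph $K$ with $G\to K$; it is unique up to isomorphism. For nice tree-decompositions, see~\cite[Chapter 7]{book}.

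\paragraph{Locating-dominating sets.}
A \emph{solution} is a set $S$ that satisfies the two conditions of \RLD, regardless of its size. Solutions can be recognized in polynomial time by partition refinement, so the problem is in \NP. A vertex is \emph{identified in round $i$} if its color in that round is not $\bot$ and is shared with no other vertex. It then stays identified in all later rounds. The following facts are immediate from the definition of $c_i$, using induction on $i$ for (a) and (b).

\begin{observation}\label{obs:colors}
\begin{enumerate}
\item[(a)] The color $c_i(v)$ determines the set of vertices of $S$ within distance $i$ of $v$.
\item[(b)] If $u,v\notin S$ and $N(u)=N(v)$, then $c_i(u)=c_i(v)$ for all $i$.
\item[(c)] If $z$ is identified in round $i$, $y\in N(z)$ and $c_{i+1}(y')=c_{i+1}(y)$, then $y'\in N(z)$.
\end{enumerate}
\end{observation}

\paragraph{Nested set-representation gadgets.}
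Fix integers $\nu\ge6$ and $h\ge1$. Put $\nu_h=\nu$ and $\nu_{j-1}=2\lceil\log\nu_j\rceil$ for $j=h,\dots,1$. For $a\in\langle\nu_j\rangle$ with binary digits $a_0,a_1,\dots$, let
\[
\setrep_j(a)=\{2i+a_i: 0\le i<\lceil\log\nu_j\rceil\}\subseteq\langle\nu_{j-1}\rangle .
\]
For $a\in\langle\nu_j\rangle$ we define a rooted tree $T_j(a)$, whose root has \emph{height} $j$ and \emph{label} $a$. The tree $T_0(a)$ is a single node. For $j\ge1$, the subtrees below the root of $T_j(a)$ are the trees $T_{j-1}(b)$ with $b\in\setrep_j(a)$.

\begin{observation}\label{obs:gadget}
\begin{enumerate}
\item[(a)] If $\setrep_j(a)\subseteq\setrep_j(a')$, then $a=a'$.
\item[(b)] If $h$ is fixed or $h=\log^*\nu$, then $T_h(a)$ has size polynomial in $\nu$.
\item[(c)] We have $6\le\nu_0\le\dots\le\nu_h$. If $h=\log^*\nu$, then $\nu_0=6$.
\end{enumerate}
\end{observation}
\begin{proof}
The sets $\setrep_j(a)$ are distinct and have equal size, which gives (a). For $x\ge6$ we have $6\le2\lceil\log x\rceil\le x$. This gives the first part of (c). It also shows that $T_h(a)$ has at most $2\lceil\log\nu\rceil^h$ nodes, which gives (b).

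Let $h=\log^*\nu$, so that $\nu_h\le4\tow(h)$. If $j\ge2$ and $\nu_j\le4\tow(j)$, then $\nu_{j-1}\le2\tow(j-1)+4\le4\tow(j-1)$. Hence $\nu_1\le8$ and $\nu_0=6$.
\end{proof}

\paragraph{Parameterized complexity.}
A problem is \FPT\ by a parameter $\kappa$ if it can be solved in time $f(\kappa)\poly(n)$ for a computable $f$. If \textsc{Clique} is \FPT\ by the size of the clique, then \collapse~\cite{book}. In \textsc{Set Packing}, we are given a family $\calF$ of nonempty subsets of $U$ and an integer $\ell$, and we ask for $\ell$ pairwise disjoint members. The next reduction is standard.

\begin{proposition}\label{prop:packing}
Deciding whether a $\nu$-vertex graph has a clique of size $\kappa$ reduces in polynomial time to \textsc{Set Packing} with $|U|=\calO(\kappa^2\log\nu)$.
\end{proposition}
\begin{proof}
Let the vertex set be $\langle\nu\rangle$, with $\nu\ge\max\{6,\kappa\}$, and use $\setrep=\setrep_1$ for $h=1$. The universe has a token for each $i\in[\kappa]$ and a token for each pair $i<j$. It also has a copy $W_{i,j}$ of $\langle\nu_0\rangle$ for each ordered pair $i\ne j$.

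For each $i$ and each vertex $a$, take the set made of token $i$ and a copy of $\setrep(a)$ in every $W_{i,j}$. For $i<j$ and each ordered pair $(a,b)$ of adjacent vertices, take the set made of token $\{i,j\}$, the complement of $\setrep(a)$ in $W_{i,j}$, and the complement of $\setrep(b)$ in $W_{j,i}$. Put $\ell=\kappa+\binom\kappa2$.

A packing of size $\ell$ uses every token, so it selects a vertex $a_i$ for each $i$ and an edge for each pair $i<j$. By Observation~\ref{obs:gadget}(a), such a selection is disjoint exactly when the edge selected for $i<j$ is always $(a_i,a_j)$.
\end{proof}

\section{\RLD Parameterized by Treewidth}\label{sec:tw}

We first give the algorithm of Theorem~\ref{thm:tw} and then the matching lower bound.

\subsection{Upper Bound}

We bound the information that has to cross a bag by giving a communication protocol. The algorithm then keeps one partial solution for each transcript, as in dynamic programming with representative sets~\cite{BCKN15}.

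A tree-decomposition of width at most $2\tw+1$ can be found in time $2^{\calO(\tw)}n$~\cite{Kor21}. We make it nice, with empty bags at the root and the leaves. Consider a node with bag $B$. Let $L$ be the union of the bags in its subtree, and let $R=(V(G)\setminus L)\cup B$. There are no edges between $L\setminus B$ and $R\setminus B$.

\begin{lemma}\label{lem:protocol}
Suppose Alice knows $G$ and $S\cap L$, and Bob knows $G$ and $S\cap R$. There is a deterministic protocol that decides whether $S$ is a solution using $\exp_r(\calO(|B|+1))$ bits. Its first message is $S\cap B$, and its last message is the answer. Each message is computable in time polynomial in $n$ and in this number of bits.
\end{lemma}
\begin{proof}
We give short names to some colors. Order $B$, and define
\[
\Lambda_0=B\cup\{\bot\},\qquad \Lambda_{i+1}=B\sqcup(\Lambda_i\times2^{\Lambda_i}).
\]
Since $|\Lambda_{i+1}|\le2^{2|\Lambda_i|}$, induction gives $2|\Lambda_i|+2\le\exp_i(2|B|+4)$.

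Names for the colors of round $i$ come from $\Lambda_i$. In round $0$, the color $\bot$ and the colors $v\in S\cap B$ are their own names, and the other colors are nameless. Now let $(\alpha,A)$ be a color of round $i+1$.
\begin{itemize}
\item If it occurs on $B$, its name is the first vertex of $B$ that has it.
\item If it does not, but $\alpha$ and all members of $A$ have names, its name is the pair formed by the name of $\alpha$ and the set of names of $A$.
\item In all other cases it is nameless.
\end{itemize}
By induction, different colors of one round never have the same name.

We claim that every color occurring both in $L$ and in $R$ has a name. This is clear in round $0$ and for colors that occur on $B$. Otherwise the color $(\alpha,A)$ occurs at some $u\in L\setminus B$ and some $v\in R\setminus B$. As $N[u]\subseteq L$ and $N[v]\subseteq R$, the color $\alpha$ and all members of $A$ occur on both sides. They have names by induction, so $(\alpha,A)$ has one too. Consequently, a nameless color is either \emph{left}, occurring only in $L\setminus B$, or \emph{right}, occurring only in $R\setminus B$.

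The protocol has $r$ phases. After phase $i$, Alice knows the partition of $L$ by the colors of round $i$, which of these colors have names, and what the names are. Bob knows the same for $R$. This holds for $i=0$ without communication.

Consider phase $i+1$. For a vertex $v$, split $\{c_i(u):u\in N(v)\}\setminus\{\bot\}$ into its named part $A^\circ(v)$, its left part $A^L(v)$ and its right part $A^R(v)$. Alice knows $A^L(v)$ for every $v\in L$, as a set of classes of her partition. For $v\in L\setminus B$ she also knows $A^\circ(v)$, and $A^R(v)=\emptyset$. She sends
\begin{itemize}
\item for each $v\in B$, the set of names that occur on $N(v)\cap L$, and
\item which of the sets $A^L(v)$, $v\in B$, are empty, and which pairs of them are equal.
\end{itemize}
Bob sends the symmetric information. Now, for any $u,v\in L$, Alice can compare $c_i(u)$ with $c_i(v)$, and she can compare each of the three parts. So she knows the partition of $L$ in round $i+1$, and with it the names of the colors that occur on $B$. Any other color in $L$ belongs to some $v\in L\setminus B$. It has a name exactly when $c_i(v)$ has one and $A^L(v)=\emptyset$, and she can compute that name. The same applies to Bob.

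In phase $i+1$, each player also reports, for every $v\in B$, whether $N[v]$ contains a vertex of their side that is within distance $i$ of $S$. By induction, after this phase each knows which vertices of their side are within distance $i+1$ of $S$.

After phase $r$, Alice reports whether the vertices of $L$ have distinct colors and are all within distance $r$ of $S$. She also sends the set of names that occur on $L\setminus B$. Bob checks the same two conditions on $R$, and checks that none of these names occurs on $R\setminus B$. By the claim, this decides whether $S$ is a solution. The number of bits is $\calO(r|B|(|\Lambda_{r-1}|+|B|)+|\Lambda_r|)$, as required.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:tw}]
Fix a node. A set $X\subseteq L$ \emph{fits} a transcript $\pi$ if $\pi$ begins with $X\cap B$ and, when Alice holds $X$ and receives Bob's messages from $\pi$, she sends her messages from $\pi$. This can be tested by simulating Alice. Suppose that a solution $S$ has transcript $\pi$ and that $X$ fits $\pi$. Then $X\cup(S\setminus L)$ gives Bob the same input as $S$ and produces the same transcript. So it is also a solution.

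We compute, from the leaves upwards, a family $\mathcal X$ of subsets of $L$ at each node, with the following property.
\begin{quote}
For every solution $S$ there is $X\in\mathcal X$ such that $X\cap B=S\cap B$, $|X|\le|S\cap L|$, and $X\cup(S\setminus L)$ is a solution.
\end{quote}
We first form a family of candidates from the families of the children.
\begin{itemize}
\item At a leaf, the only candidate is $\emptyset$.
\item At a forget node, the candidates are the sets of the child.
\item At a node that introduces $v$, they are $X$ and $X\cup\{v\}$, for each set $X$ of the child.
\item At a join node, they are all unions $X_1\cup X_2$ of one set from each child.
\end{itemize}
The candidates have the property. At a join node, apply it first for one child and then for the other; the first replacement changes nothing in $B$, and so nothing below the second child. The other cases are immediate.

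Next, for each transcript that some candidate fits, we keep one smallest such candidate, and we discard the rest. By the first paragraph, the property is preserved. At most $\exp_{r+1}(\calO(\tw))$ sets remain, and the work at each node is polynomial in this number and in $n$. At the root we have $L=V(G)$, so the family contains a minimum solution. We find it by testing every member.
\end{proof}

\subsection{Lower Bound}

\paragraph{Reduction.}
Let $(U,\calF,\ell)$ be an instance of \textsc{Set Packing}. By adding unused elements, we may assume that $u=|U|\ge32$. Take $u$ disjoint copies of the instance. Call the resulting family $\calF^*$, and identify its universe with $\langle\nu\rangle$, where $\nu=u^2$. We use the nested gadget with $h=r$ and build a graph $G$ as follows.

\begin{itemize}
\item The \emph{portal} is $P=\{p_b:b\in\langle\nu_0\rangle\}\cup\{p^*\}$.
\item For each $F\in\calF^*$, add a \emph{selector} $q_F$ adjacent to $p^*$.
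\item For each $F\in\calF^*$ and $a\in F$, add a copy of $T_r(a)$, and identify each of its leaves with the portal vertex $p_b$, where $b$ is the label of the leaf. The other nodes of the copy are \emph{address nodes}. We call its root $x_{F,a}$, and we call its nodes of height $1$ its \emph{feet}. Join $q_F$ to one foot of the copy.
\item Add \emph{markers}. If $r=1$, attach a path $y,s_y,s'_y$ to each selector $y$. If $r\ge2$, then for each selector or foot $y$, add a vertex $w_y$ adjacent to $y$, and two pendant vertices $s_y,s'_y$ adjacent to $w_y$.
\end{itemize}

Let $M$ be the number of markers, and set $k=|P|+M+|\calF^*|-u\ell$. We have $|P|\le\nu_{r-1}+1\le4\log u+3<u$. The graph $G-P$ is a forest of treedepth at most $r+3$, so
\begin{equation}\label{eq:width}
\fvs(G)\le|P|,\qquad \tw(G)<\td(G)\le|P|+r+3 .
\end{equation}
Feet are the only address nodes with neighbors that are not address nodes. In particular, an address node of height $j$ is at distance exactly $j$ from $P$.

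\begin{lemma}\label{lem:forward}
If $\calF$ has $\ell$ pairwise disjoint members, then $G$ has a solution of size $k$.
\end{lemma}
\begin{proof}
The copies of these members form a packing $\mathcal P\subseteq\calF^*$ of size $u\ell$. Let $S$ consist of $P$, all vertices $s_y$, and the selectors $q_F$ with $F\notin\mathcal P$. Then $|S|=k$, and every vertex is within distance $r$ of $S$.

\emph{Vertices other than roots.} Let $r=1$. For $y=q_F$, the neighborhood of $s'_y$ in $S$ is $\{s_y\}$, and that of $y$ is $\{s_y,p^*\}$. No other vertex is adjacent to $s_y$, so both are identified.

Let $r\ge2$; we apply Observation~\ref{obs:colors}(c) repeatedly. The vertex $w_y$ is the only neighbor of $s_y$, so it is identified in round $1$. Its three neighbors have different colors in round $1$: we have $s_y\in S$, the vertex $y$ has a neighbor in $P$, and $s'_y$ has no neighbor in $S$. Hence all selectors, feet and marker vertices are identified in round $2$.

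We show by induction that, for $1\le j\le r-1$, an address node $y$ of height $j$ is identified in round $j+1$. The case $j=1$ was just done. For $j\ge2$, take a child $z$ of $y$. Both $z$ and all its neighbors other than $y$ are identified in round $j$. A vertex with the color of $y$ in round $j+1$ is a neighbor of $z$, so it must be $y$. Thus every vertex that is not a root is identified in round $r$.

\emph{Roots with the same label.} Consider $x_{F,a}$ and $x_{F',a}$ with $F\ne F'$. Since $F$ and $F'$ intersect, we may assume that $F\notin\mathcal P$. Then $q_F\in S$ is within distance $r$ of $x_{F,a}$, but not of $x_{F',a}$. By Observation~\ref{obs:colors}(a), the two roots have different colors.

\emph{Roots with different labels.} We show that address nodes $y,y'$ with the same height $j$ and different labels satisfy $c_j(y)\neq c_j(y')$. For $j=1$, they have different neighborhoods in $P$. For $j\ge2$, Observation~\ref{obs:gadget}(a) gives a child $z$ of $y$ whose label occurs on no child of $y'$. By induction, no child of $y'$ has the color $c_{j-1}(z)$. The only other possible neighbor of $y'$ is its parent. The parent is at distance $j+1$ from $P$, while $z$ is at distance $j-1$, so it does not have this color either. Hence $c_j(y)\ne c_j(y')$. The case $j=r$ completes the proof.
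\end{proof}

\begin{lemma}\label{lem:backward}
If $G$ has a solution of size at most $k$, then $\calF$ has $\ell$ pairwise disjoint members.
\end{lemma}
\begin{proof}
Let $S$ be such a solution. It meets every pair $\{s_y,s'_y\}$. For $r=1$ this is because $s'_y$ must be dominated, and for $r\ge2$ it follows from Observation~\ref{obs:colors}(b).

Let $Z_F$ consist of $q_F$, the address nodes of the trees attached to $q_F$, and, if $r\ge2$, the vertices $w_y$ of their feet. The sets $Z_F$ are disjoint from each other and from the pairs $\{s_y,s'_y\}$. Call $F$ \emph{free} if $Z_F\cap S=\emptyset$. At most $k-M$ sets are not free, so at least $u\ell-|P|>u(\ell-1)$ are free. One of the $u$ copies of $\calF$ therefore contains $\ell$ free sets. It remains to show that free sets are pairwise disjoint.

Suppose that $F\ne F'$ are free and $a\in F\cap F'$. Let $y,y'$ be corresponding address nodes, of height $j$, in the copies of $T_r(a)$ rooted at $x_{F,a}$ and $x_{F',a}$. We prove $c_i(y)=c_i(y')$ for $1\le i\le j$ by induction on $i$. Neither node is in $S$, their neighbors in $S$ all lie in $P$, and they have the same neighbors in $P$. This proves the case $i=1$. If $2\le i\le j$, then $y$ and $y'$ are not feet. Their neighbors are corresponding address nodes of height at least $i-1$, so the induction hypothesis applies to them. We conclude that $c_r(x_{F,a})=c_r(x_{F',a})$, a contradiction.
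\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:tw}]
The reduction takes polynomial time by Observation~\ref{obs:gadget}(b). Together with Proposition~\ref{prop:packing}, it proves \NP-hardness.

As $r$ is fixed, we may pad $U$ so that $\log^{(r)}u\ge r+6$. We have $\nu_{r-1}\le4\log u+2$, and $2\lceil\log(4x+2)\rceil\le4\log x+2$ for $x\ge8$. Hence $\nu_0\le4\log^{(r)}u+2$. By~\eqref{eq:width}, each of $\tw(G)$, $\fvs(G)$ and $\td(G)$ is at most $5\log^{(r)}u$. Applying $2^{x/2}\le2^x/2$, valid for $x\ge2$, a total of $r-1$ times gives
\[
\exp_{r+1}\bigl(\tfrac12\log^{(r)}u\bigr)\le\exp_2\bigl(\tfrac12\log u\bigr)=2^{\sqrt u}.
\]
So an algorithm of the excluded kind solves \textsc{Set Packing} in time $2^{\sqrt u}$ times a polynomial. For the instances that Proposition~\ref{prop:packing} builds from a graph on $n'$ vertices, we have $\sqrt u=\calO(\kappa\sqrt{\log n'})=\calO(\kappa^2+\log n')$. Thus \textsc{Clique} is \FPT.
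\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pnp}]
The algorithm above is uniform in $r$, which gives the first statement. For the second, run the reduction with $r=\log^*\nu$. By Observation~\ref{obs:gadget}, it takes polynomial time and $|P|=7$. By~\eqref{eq:width}, $\fvs(G)\le7$ and $r+\td(G)\le2\log^*\nu+10$. For fixed $h$ we have $\exp_h(2\log^*\nu+10)=\calO(\nu)$. The excluded algorithm would therefore solve \textsc{Set Packing} in polynomial time.
\end{proof}

\section{\HOM Parameterized by Treedepth}\label{sec:hom}

\subsection{Upper Bound}

The argument is that of~\cite{NO06}; we include it to track the height of the tower.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:hom}]
For each input graph, compute an elimination forest of depth at most $d$ in time $2^{\calO(d^2)}n$~\cite{RRSS14}. The \emph{type} of a vertex consists of the set of depths of its adjacent ancestors and the set of types of its children. Working upwards, keep only one subtree of each type among any set of siblings, and likewise among the roots. A deleted subtree is isomorphic to the one that is kept, with the same adjacencies to their ancestors. So the graph stays homomorphically equivalent to the original.

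Let $\tau_i$ be the number of possible types at depth $i$, with $\tau_{d+1}=0$. Then $\tau_i\le2^{d+\tau_{i+1}}$, so $\tau_i+d+1\le2^{\tau_{i+1}+d+1}$. Every $\tau_i$ is therefore at most $\tau=\exp_d(d+1)$, and at most $d\tau^d$ vertices remain. Exhaustive search now decides whether $G\to H$, or finds the core, in time $\exp_{d+\calO(1)}(d+1)\le\tow(d+\log^*d+\calO(1))$.
\end{proof}

\subsection{Lower Bound}

We first work with vertex-colored graphs and color-preserving homomorphisms. The colors are removed by a standard device, namely pairwise incomparable graphs (see~\cite{HN04}).

For colors $c\in[C]$, let $R_c$ be the join of a complete graph on $5(C-c)+1$ vertices and $2c$ five-cycles. It is connected, has at most $10C+1$ vertices, and each of its edges lies in a triangle. Its clique number is $5C+1-c$ and its chromatic number is $5C+1+c$. A homomorphism can decrease neither number, so $R_c\not\to R_{c'}$ for $c\ne c'$.

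Given a colored graph $G$, form the uncolored graph $G^+$ as follows. For each vertex $v$ of color $c$, add a private copy of $R_c$, and identify $v$ with a fixed vertex of $R_c$. Then $\td(G^+)\le\td(G)+10C$ and $\tw(G^+)\le\max\{\tw(G),10C\}$.

\begin{lemma}\label{lem:uncolor}
Let $G$ be properly colored and let $H$ be colored and triangle-free. Then $G^+\to H^+$ if and only if there is a color-preserving homomorphism from $G$ to $H$.
\end{lemma}
\begin{proof}
A color-preserving homomorphism clearly extends to the copies. Conversely, take a homomorphism $G^+\to H^+$. Every triangle of $H^+$ lies within one copy, and the copies are disjoint. So the copy at $v\in V(G)$ is mapped into the copy at a single vertex $f(v)\in V(H)$. By incomparability, $f(v)$ has the color of $v$. If $vw\in E(G)$, then $v$ and $w$ have different colors, so $f(v)\neq f(w)$. The image of $vw$ joins two different copies, so it is the edge $f(v)f(w)$ of $H$.
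\end{proof}

\paragraph{Reduction.}
Let $(\Gamma,\kappa)$ be an instance of \textsc{Clique}, with $V(\Gamma)=\langle\nu\rangle$, $\nu\ge6$ and $2\le\kappa\le\nu$. We use the nested gadget with $h=\log^*\nu$, so $\nu_0=6$. There are $C=13$ colors:
\[
\mathsf X,\ \mathsf M,\ \mathsf P,\ \mathsf Q,\ \mathsf D_0,\ \mathsf D_1,\ \mathsf D_2,\ 0,\ 1,\ \dots,\ 5 .
\]
In every gadget tree, a leaf is colored by its label, and a node of height $j$ with $1\le j<h$ is colored $\mathsf D_{j\bmod3}$.

The graph $G$ has vertices $x_1,\dots,x_\kappa$ of color $\mathsf X$. For all $i<j$ and all ordered pairs $(a,b)$ with $ab\notin E(\Gamma)$, including $a=b$, add a path $x_i,p,m,q,x_j$. Its three new vertices have colors $\mathsf P,\mathsf M,\mathsf Q$. Make $p$ the root of a copy of $T_h(a)$, and $q$ the root of a copy of $T_h(b)$.

The graph $H$ is built as follows.
\begin{itemize}
\item For each $v\in V(\Gamma)$, add a vertex $y_v$ of color $\mathsf X$. Add two vertices $m_1,m_2$ of color $\mathsf M$.
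\item For all $v,a\in V(\Gamma)$ with $a\ne v$, add two copies of $T_h(a)$. The first has a root $p_{v,a}$ of color $\mathsf P$, adjacent to $y_v$ and $m_1$. The second has a root $q_{v,a}$ of color $\mathsf Q$, adjacent to $y_v$ and $m_2$.
\item Add a vertex $p^*$ of color $\mathsf P$, adjacent to $m_2$ and to all $y_v$. Add a vertex $q^*$ of color $\mathsf Q$, adjacent to $m_1$ and to all $y_v$. We regard both as nodes of height $h$, and hang below each of them a copy of $T_{h-1}(b)$ for every $b\in\langle\nu_{h-1}\rangle$.
\end{itemize}

Both graphs are connected, bipartite, properly colored and of polynomial size. Deleting the $x_i$ from $G$ leaves a forest of treedepth at most $h+2$. Deleting $m_1,m_2,p^*,q^*$ from $H$ does the same. Hence
\begin{equation}\label{eq:depth}
\max\{\td(G^+),\td(H^+)\}\le h+\kappa+134,\qquad\tw(H^+)\le130 .
\end{equation}

\begin{lemma}\label{lem:hom}
We have $G^+\to H^+$ if and only if $\Gamma$ has a clique of size $\kappa$. Moreover, $H^+\not\to G^+$.
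\end{lemma}
\begin{proof}
By Lemma~\ref{lem:uncolor}, it suffices to consider color-preserving homomorphisms. Suppose such a map sends a node $z$ of height $j\ge1$ to a node $z'$ of height $j$. Among the neighbors of $z'$, only its children carry a color used at height $j-1$. So the children of $z$ are sent to children of $z'$. By induction on $j$ and Observation~\ref{obs:gadget}(a), we obtain:
\begin{equation}\label{eq:rigid}
\text{if the root of $T_j(a)$ is sent to the root of $T_j(a')$, then $a=a'$.}
\end{equation}
On the other hand, every tree $T_h(a)$ can be mapped with its root on $p^*$ or on $q^*$, according to the color of the root.

Let $v_1,\dots,v_\kappa$ be a clique, and send $x_i$ to $y_{v_i}$. Consider the path added for $i<j$ and $(a,b)$. As $v_iv_j\in E(\Gamma)$, we have $a\ne v_i$ or $b\ne v_j$. In the first case, send $(p,m,q)$ to $(p_{v_i,a},m_1,q^*)$. In the second, send it to $(p^*,m_2,q_{v_j,b})$. The map extends to the two trees.

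Conversely, take a color-preserving homomorphism, and let $y_{v_i}$ be the image of $x_i$. Suppose that $v_iv_j\notin E(\Gamma)$ for some $i<j$. Consider the path added for $i<j$ and $(v_i,v_j)$. Its vertex $p$ is sent to $p^*$ or to some $p_{v_i,a}$ with $a\neq v_i$, and~\eqref{eq:rigid} excludes the latter. In the same way, $q$ is sent to $q^*$. But $p^*$ and $q^*$ have no common neighbor of color $\mathsf M$, a contradiction. So the $v_i$ form a clique.

Finally, a color-preserving homomorphism from $H$ to $G$ would send $p^*$ to the root of some $T_h(a)$. By~\eqref{eq:rigid}, applied to the children of $p^*$, we would get $\setrep_h(a)=\langle\nu_{h-1}\rangle$. This is false.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:hom}]
Suppose the excluded algorithm exists, without loss of generality for a rational $\varepsilon\in(0,1)$. If $h<(\kappa+135)/\varepsilon$, then $\nu\le\tow(h)$ is bounded by a computable function of $\kappa$, and we solve \textsc{Clique} by exhaustive search. Otherwise~\eqref{eq:depth} gives
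\[
(1-\varepsilon)d\le h+\kappa+134-\varepsilon h\le h-1 .
\]
Since $\tow(h-1)<\nu$, the algorithm decides whether $G^+\to H^+$ in polynomial time. By Lemma~\ref{lem:hom}, \textsc{Clique} is \FPT.

For cores, use the disjoint union of $G^+$ and $H^+$, whose treedepth also obeys~\eqref{eq:depth}. If $G^+\to H^+$, its core is the core of $H^+$, which is connected. Conversely, a connected core lies inside one of the two graphs, and both graphs map to it. As $H^+\not\to G^+$, this implies $G^+\to H^+$. So the core is connected exactly when $\Gamma$ has a clique of size $\kappa$, and the same argument applies.
\end{proof}

\section{Parameterization by the Number of Items and by Vertex Cover}\label{sec:vc}

We now prove Theorem~\ref{thm:vc}. The main step is a gadget in which $s$ items check $\Omega(s\log s)$ equalities between bits.

\subsection{The Equality Gadget}

Let $p\ge1$ and $s=4^p$, and let $Z=(\{0,1\}^2)^p$. Coordinate $j$ of $z\in Z$ is \emph{active} if its two bits are equal. Let $Z_j$ be the set of the $s/2$ elements whose coordinate $j$ is active. Consider tuples $x=(x_1,\dots,x_p)$ and $y=(y_1,\dots,y_p)$ of functions $x_j,y_j\colon Z_j\to\{0,1\}$. Define $\varphi_{x,y}\colon Z\to Z$ by replacing each active coordinate $j$ of $z$ with $(x_j(z),y_j(z))$ and keeping the other coordinates. We write $\oplus$ for pointwise addition modulo $2$.

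\begin{lemma}\label{lem:equality}
\begin{enumerate}
\item[(a)] If $\varphi_{x,y}$ is injective, then $x=y$.
\item[(b)] There is a set $\mathcal M_p$ of at most $8^s$ tuples, computable from $p$, with the following property. For every $x$, there is $\mu\in\mathcal M_p$ such that $\varphi_{x\oplus\mu,\,x\oplus\mu}$ is injective.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) An injective $\varphi_{x,y}$ permutes $Z$. It therefore preserves the total number of inactive coordinates, summed over all elements. Every inactive coordinate stays inactive, so no active coordinate becomes inactive. This says that $x=y$.

(b) Put two elements of $Z$ in the same class if they have the same inactive coordinates, with the same values. For uniformly random $x$, the map $\varphi_{x,x}$ sends each element to a uniformly random element of its own class, independently of the others. On a class of size $t$, it is injective with probability $t!/t^t\ge e^{-t}$. So it is injective on $Z$ with probability at least $e^{-s}$.

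Choose $8^s\ge e^s ps$ tuples $\mu$ independently at random. For a fixed $x$, all of them fail with probability at most $e^{-ps}$. There are only $2^{ps/2}$ tuples $x$, so some choice works for every $x$. Exhaustive search finds it.
\end{proof}

We call the members of $\mathcal M_p$ \emph{masks}.

\subsection{Lower Bound}

In \textsc{Grid Tiling}, each cell of a $\kappa\times\kappa$ grid has a nonempty set of pairs from $\langle\nu\rangle^2$. We must choose one pair per cell. Vertically adjacent cells must agree in the first coordinate, and horizontally adjacent cells in the second. The problem is $\mathsf W[1]$-hard parameterized by $\kappa$~\cite[Theorem 14.28]{book}. We may assume $\kappa\ge3$ and $\nu\ge2$, and we put $\lambda=\lceil\log\nu\rceil$.

\paragraph{Reduction.}
Split the pairs of adjacent cells into four matchings, by direction and by parity. Consider one matching, with $p\le\kappa^2$ edges, and let $s=4^p$. Number its edges and order the two ends of each edge. The matching asks for $p$ equalities between strings of $\lambda$ bits. Pad these strings with zeros and cut them into $\lceil2\lambda/s\rceil$ pieces of $s/2$ bits. For each piece position, create a \emph{block}, which is a copy of $Z$. Over the four matchings, the blocks have $I\le4(2\lambda+4^{\kappa^2})$ elements in total.

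We create one instance for each way of choosing a mask for every block. There are at most $8^I$ instances. Fix one of them, and consider a block with mask $\mu$. Given a choice of one pair per cell, let $x_j$ and $y_j$ be the pieces that this block receives from the two ends of edge $j$. We read them as functions on $Z_j$, using a fixed order of $Z_j$. The \emph{code} of an element $z$ of the block is $\varphi_{x\oplus\mu,\,y\oplus\mu}(z)$. The code has one bit for each of the $2p$ cells of the matching, and this bit depends only on $z$ and the pair chosen at that cell.

The items are the block elements and some further items described below. The tests come in \emph{groups}.
\begin{itemize}
\item Each cell has a group, with one test for each of its pairs. In the blocks of the matchings that cover the cell, this test contains the elements whose code has a $1$ in the bit of that cell. It contains no other block element.
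\item Each block has a group with a single test, which contains that block.
\item One last group has a single test, which contains all blocks.
\end{itemize}
For each group $g$, add an item $o_g$ that belongs to exactly the tests of $g$. Add an item $o$ that belongs to no test. The budget $k_0$ is the number of groups.

For \LD, take the incidence graph of the items other than $o$ and the $m$ tests. Let $q=\lceil\log(m+1)\rceil$. As in the bit-representation gadget of~\cite{CFMT24}, add vertices $b_0,\dots,b_q$, each with a pendant neighbor. Join test number $i\in[m]$ to $b_0$, and to each $b_j$ with $j\in[q]$ such that the $j$-th binary digit of $i$ is $1$. Set $k=k_0+q+1$.

\begin{lemma}\label{lem:grid}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] The \textsc{Grid Tiling} instance has a solution.
\item[(ii)] Some constructed \TC instance is a yes-instance.
\item[(iii)] Some constructed \LD instance is a yes-instance.
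\end{enumerate}
\end{lemma}
\begin{proof}
Assume (i). Then $x=y$ in every block. By Lemma~\ref{lem:equality}(b), we can choose the masks so that the codes within each block are distinct. Select the test of the chosen pair in each cell, and the single test of each other group. The item $o$ is in no selected test. Each $o_g$ is in exactly one, and these tests are distinct. Each block element is in at least two. Different blocks are separated by their own tests, and elements of one block by their codes. This gives (ii).

Assume (ii). Take the test cover together with $b_0,\dots,b_q$. Since $o$ is in no test, all other items have distinct nonempty neighborhoods in this set, consisting of tests. Each pendant neighbor of some $b_j$ sees only $b_j$. The unselected tests see distinct subsets of $\{b_0,\dots,b_q\}$, each of size at least two. This gives (iii).

Assume (iii), and let $S$ be a locating-dominating set of size at most $k$. The closed neighborhoods of the items $o_g$ and of the pendant neighbors of the $b_j$ are $k$ disjoint sets, and $S$ meets each of them. So $S$ contains no block element, and at most one test from each group.

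Consider a block of a matching with $p$ edges. Its $2^{2p}$ elements have distinct neighborhoods in $S$, and only tests of the $2p$ cells of that matching can distinguish them. Hence $S$ contains a test of each of these cells, and the codes in the block are distinct. Every cell is covered by some matching, so $S$ selects one pair per cell. By Lemma~\ref{lem:equality}(a), we have $x=y$ in every block. This gives (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vc}]
We have $k_0\le\kappa^2+I+1$, $|U|=I+k_0+1$ and $m\le\kappa^2\nu^2+I+1$. The items and $b_0,\dots,b_q$ form a vertex cover of the graph. Therefore $I$, $|U|$ and $k+\vc$ are all at most $c\log\nu+f(\kappa)$, where $c$ is an absolute constant and $f$ is computable. Either of the excluded algorithms would solve all of the at most $8^I$ instances in total time $f'(\kappa)\cdot\nu^{\calO(1)}$, with $f'$ computable. By Lemma~\ref{lem:grid}, \textsc{Grid Tiling} would be \FPT.
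\end{proof}

\section{Conclusion}\label{sec:conclusion}

Membership in \NP\ places no bound on the height of the tower in a structural parameterization. Each round of identification costs exactly one more exponential in treewidth. For \HOM, asymptotically each level of treedepth costs one more. In both cases the lower bound comes from comparing nested sets across a small separator, and we expect the nested gadget to apply to other problems that make such comparisons.

Two questions remain. Theorem~\ref{thm:tw} concerns a family of problems introduced here, and Theorem~\ref{thm:hom} concerns treedepth. Is there a previously studied problem in \NP\ that is \FPT\ by treewidth alone but needs three or more exponentials?

Also, Theorem~\ref{thm:vc} excludes single-exponential algorithms but does not show that the algorithms of~\cite{CFMT25} are optimal. Can \TC be solved in time $2^{o(|U|\log|U|)}\cdot\poly(|U|+|\calF|)$?

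\begin{thebibliography}{99}
\small
\bibitem{ALM12} A. Achilleos, M. Lampis, V. Mitsou. Parameterized modal satisfiability. \emph{Algorithmica} 64, 2012.
\bibitem{AFK16} V. Arvind, F. Fuhlbr\"uck, J. K\"obler, S. Kuhnert, G. Rattan. The parameterized complexity of fixing number and vertex individualization in graphs. MFCS 2016. arXiv:1606.04383.
\bibitem{BCKN15} H. L. Bodlaender, M. Cygan, S. Kratsch, J. Nederlof. Deterministic single exponential time algorithms for connectivity problems parameterized by treewidth. \emph{Inf. Comput.} 243, 2015.
\bibitem{CJ03} L. Cai, D. Juedes. On the existence of subexponential parameterized algorithms. \emph{J. Comput. Syst. Sci.} 67, 2003.
\bibitem{CFMT24} D. Chakraborty, F. Foucaud, D. Majumdar, P. Tale. Tight (double) exponential bounds for identification problems: Locating-Dominating Set and Test Cover. ISAAC 2024. arXiv:2402.08346.
\bibitem{CFMT25} D. Chakraborty, F. Foucaud, D. Majumdar, P. Tale. Structural parameterization of Locating-Dominating Set and Test Cover. CIAC 2025. arXiv:2411.17948.
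\bibitem{CM77} A. K. Chandra, P. M. Merlin. Optimal implementation of conjunctive queries in relational data bases. STOC 1977.
\bibitem{Cou90} B. Courcelle. The monadic second-order logic of graphs I: Recognizable sets of finite graphs. \emph{Inf. Comput.} 85, 1990.
\bibitem{book} M. Cygan, F. V. Fomin, \L. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk, S. Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.
\bibitem{FHP20} J. K. Fichte, M. Hecher, A. Pfandler. Lower bounds for QBFs of bounded treewidth. LICS 2020.
\bibitem{FGK24} F. Foucaud, E. Galby, L. Khazaliya, S. Li, F. Mc Inerney, R. Sharma, P. Tale. Problems in NP can admit double-exponential lower bounds when parameterized by treewidth or vertex cover. ICALP 2024. arXiv:2307.08149.
\bibitem{FG04} M. Frick, M. Grohe. The complexity of first-order and monadic second-order logic revisited. \emph{Ann. Pure Appl. Logic} 130, 2004.
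\bibitem{HN04} P. Hell, J. Ne\v{s}et\v{r}il. \emph{Graphs and Homomorphisms}. Oxford University Press, 2004.
\bibitem{HKK24} C. Hunkenschr\"oder, K.-M. Klein, M. Kouteck\'y, A. Lassota, A. Levin. Tight lower bounds for block-structured integer programs. IPCO 2024.
\bibitem{KS90} P. C. Kanellakis, S. A. Smolka. CCS expressions, finite state processes, and three problems of equivalence. \emph{Inf. Comput.} 86, 1990.
\bibitem{Kor21} T. Korhonen. A single-exponential time 2-approximation algorithm for treewidth. FOCS 2021.
\bibitem{LMS18} D. Lokshtanov, D. Marx, S. Saurabh. Slightly superexponential parameterized problems. \emph{SIAM J. Comput.} 47, 2018.
\bibitem{LPS26} D. Lokshtanov, F. Panolan, S. Saurabh, J. Xue, M. Zehavi. Fine-grained bounds for Courcelle's theorem. arXiv:2607.02033, 2026.
\bibitem{MM16} D. Marx, V. Mitsou. Double-exponential and triple-exponential bounds for choosability problems parameterized by treewidth. ICALP 2016.
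\bibitem{MIT26} MIT Hardness Group, J. Brunner, E. D. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li, J. Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.
\bibitem{Mol26} H. Molter. Running-time lower bounds under FPT $\neq$ W[1]. arXiv:2611.26080, 2026.
\bibitem{NO06} J. Ne\v{s}et\v{r}il, P. Ossona de Mendez. Tree-depth, subgraph coloring and homomorphism bounds. \emph{European J. Combin.} 27, 2006.
\bibitem{RRSS14} F. Reidl, P. Rossmanith, F. S\'anchez Villaamil, S. Sikdar. A faster parameterized algorithm for treedepth. ICALP 2014.
\bibitem{Sla88} P. J. Slater. Dominating and reference sets in a graph. \emph{J. Math. Phys. Sci.} 22, 1988.
\end{thebibliography}

\end{document}
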